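\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}

\title{Stability analysis of extrapolated splitting methods of arbitrary order for noncommuting parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A splitting formula with real forward substeps can exceed order two only if some of its products carry negative weights. It has been an open problem whether such formulas can be unconditionally stable at every order when several operators are stiff and do not commute. We show that they can. Using the positivity of Toeplitz forms and a global energy analysis, we prove that a multi-product method is a contraction, for every step size and any number of nonnegative self-adjoint operators, if a controllability intensity of its weights is at least $2/3$. The Romberg extrapolations of Strang splitting and of Crank--Nicolson alternating direction splitting meet this condition at every order. So does a family that reaches order $2k$ with fewer than $2k^3$ sweeps. With a larger refinement ratio, independent of the order, contractivity extends to sectorial, time-dependent and monotone nonlinear operators. No commutator bound is used.
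\end{abstract}

\section{Introduction}

Let $H$ be a Hilbert space with inner product $\ip{\cdot,\cdot}$ and norm $\|\cdot\|$, complexified when necessary. We study the time integration of
\begin{equation}\label{eq:problem}
u'+A_1u+\cdots+A_mu=0,\qquad u(0)=u^0,
\end{equation}
by methods that solve with only one $A_i$ at a time. Our main setting is the following.
\begin{itemize}
\item[(S)] The operators $A_1,\dots,A_m$ are self-adjoint and nonnegative. They may be unbounded and need not commute.
\end{itemize}
Diffusion operators split by coordinate directions or by subdomains are of this type. The standard second-order method for \eqref{eq:problem} is the symmetric sweep
\begin{equation}\label{eq:sweep}
T(h):=\phi(\tfrac h2A_1)\cdots\phi(\tfrac h2A_m)\,\phi(\tfrac h2A_m)\cdots\phi(\tfrac h2A_1).
\end{equation}
The choice $\phi(x)=e^{-x}$ gives Strang splitting. The choice $\phi(x)=(2-x)/(2+x)$ gives the two-cycle Crank--Nicolson scheme of Marchuk \cite{Marchuk}, which needs only tridiagonal solves in a directional splitting. Both are products of contractions, hence unconditionally stable.

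This argument stops at order two. By the theorem of Sheng \cite{Sheng}, see also \cite{Suzuki,GoldmanKaper}, a combination of products of exponentials has order at most two if all substeps and all weights are nonnegative. Backward substeps are ill-posed for diffusion. Complex substeps give high order \cite{CCDV,HansenOstermann}, but they require complex arithmetic and subproblems that extend analytically. With real forward substeps one must accept negative weights, as in
\[
\tfrac43\,T(\tau/2)^2-\tfrac13\,T(\tau)
\]
and its higher-order analogues, the multi-product formulas \cite{Chin}. The triangle inequality bounds this operator only by $5/3$. A scalar test equation says nothing about it, since Strang splitting is exact for commuting operators.

Schatzman \cite{Schatzman94,Schatzman02} and Dia and Schatzman \cite{DiaSchatzman} investigated the stability of third- and fourth-order formulas for two operators, using commutator conditions in the unbounded case. We claim no novelty for two operators at order four. Descombes \cite{Descombes} proved convergence of the fourth-order formula for reaction-diffusion systems. Recently Duan, Quan, Yang and Zhu \cite{DQYZ} obtained stability at every order for semilinear parabolic equations. In these last two works only one operator is stiff, so all products lie within $O(\tau)$ of the same semigroup. With two stiff operators the products differ by $O(1)$.

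Among alternating direction methods, the higher-order BDF schemes of \cite{BrunoCubillos} are only quasi-unconditionally stable. Global extrapolation \cite{VerwerDeVries} avoids the issue by never feeding the extrapolated value back, but it does not give a high-order one-step map. To our knowledge the following question has remained open: \textsl{are there splitting methods of every order, with real forward substeps, that are stable for all step sizes and all noncommuting operators in (S)?}

We adapt the notion of controllability intensity from the work of Kang, Liao and Liu \cite{KLL} on implicit-explicit multistep methods for incompressible flows, which builds on the semi-generating function method of Liao, Quan, Tang and Zhou. They replace step-by-step energy identities by global quadratic forms, which are controlled through generating functions. They then compare the dissipative part of a scheme with the remaining part by a single ratio, the controllability intensity, and push this ratio above a threshold by means of a free parameter. Here the finest product plays the dissipative role and the refinement ratio is the free parameter. The results are as follows.
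\begin{itemize}
\item Under (S), a multi-product method with intensity $\II\ge2/3$ is a contraction for all $\tau>0$ and all $m$ (Theorem \ref{thm:S}). The main step shows that a coarse product never dissipates more than $3/2$ times as much as a finer one, in the sense of quadratic forms.
\item The Romberg extrapolations of \eqref{eq:sweep} have $\II>2/3$ at every order, and so does a family of polynomial cost (Section \ref{sec:classes}). This answers the question.
\item For sectorial, time-dependent and monotone nonlinear operators, contractivity holds if $\II$ is close enough to one (Theorem \ref{thm:M}). Every order is again attainable.
\end{itemize}

The last result concerns the spatially discrete system $u'+\sum_iA_i(t,u)=0$ in the following setting.
\begin{itemize}
\item[(M)] $H$ is finite-dimensional and each $A_i$ is continuous in $t$. There are self-adjoint $K_i\ge0$ and $L\ge1$ such that, with $|w|_i^2:=\ip{K_iw,w}$,
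\begin{align*}
\Re\ip{A_i(t,u)-A_i(t,v),u-v}&\ge|u-v|_i^2,\\
|\ip{A_i(t,u)-A_i(t,v),w}|&\le L\,|u-v|_i\,|w|_i
\end{align*}
for all $t,u,v,w$.
\end{itemize}
No constant below depends on $\dim H$ or on $\|K_i\|$. Linear operators with numerical range in a sector $|\arg z|\le\vartheta<\pi/2$ satisfy (M) with $K_i=(A_i+A_i^*)/2$ and $L=1/\cos\vartheta$. So do the usual discretizations of $-\partial_i\varphi_i(t,x,\partial_iu)$ when the slopes of $\varphi_i$ lie in $[1,L]$.

We write $\Phi_h$ for one sweep of length $h$. Under (S) it is $T(h)$. Under (M) it is one of the following.
\begin{itemize}
\item The \emph{Strang sweep} applies the exact flows of $A_1,\dots,A_m$ over $[t,t+h/2]$ and then those of $A_m,\dots,A_1$ over $[t+h/2,t+h]$.
\item The \emph{locally one-dimensional (LOD) sweep} maps $v_0$ to $v_m$, where $v_i+hA_i(t+h,v_i)=v_{i-1}$. Each equation is uniquely solvable by monotonicity.
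\end{itemize}
Given integers $n_1>\cdots>n_k\ge1$ and real weights with $\sum_j\alpha_j=1$, the multi-product method is
\begin{equation}\label{eq:method}
u^{N+1}=R_\tau u^N,\qquad R_\tau:=\sum_{j=1}^k\alpha_j\,\Phi_{\tau/n_j}^{\,n_j},
\end{equation}
where a power denotes consecutive sweeps. Put $s=2$ for the symmetric sweeps and $s=1$ for the LOD sweep. Richardson extrapolation uses the weights
\begin{equation}\label{eq:weights}
\alpha_j=\prod_{l\ne j}\big(1-(n_l/n_j)^s\big)^{-1},\qquad\text{so that}\quad\sum_{j=1}^k\alpha_jn_j^{-sl}=0\quad(1\le l<k).
\end{equation}
The method then has classical order $p=sk$ for smooth problems \cite[Section II.9]{HNW}.

We define the controllability intensity of \eqref{eq:method} and the total coarse weight by
\begin{equation}\label{eq:intensity}
\II:=\frac{\alpha_1}{\sum_{j}|\alpha_j|}\le1,\qquad\eta:=\sum_{j\ge2}|\alpha_j|.
\end{equation}
Since $(2\II-1)\sum_j|\alpha_j|=\alpha_1-\eta\le1$, we have
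\begin{equation}\label{eq:eta}
\sum_j|\alpha_j|\le\frac1{2\II-1},\qquad\eta\le\frac{1-\II}{2\II-1}\qquad\text{if }\II>\tfrac12.
\end{equation}

Section \ref{sec:lemmas} compares the dissipation of products with different numbers of sweeps. Section \ref{sec:stability} proves stability and convergence. Section \ref{sec:classes} evaluates $\II$ for two classes of methods, and Section \ref{sec:examples} gives examples and states the limits of the theory.

\section{Semi-generating functions and technical lemmas}\label{sec:lemmas}

We need one direction of the Toeplitz--Carath\'eodory criterion, cf.\ \cite[Lemma 2.1]{KLL}.

\begin{lemma}\label{lem:toeplitz}
Let $\{a_j\}_{j\ge0}$ be real and absolutely summable, with semi-generating function $a(\theta):=\sum_{j\ge0}a_je^{\imath j\theta}$. If $\Re a(\theta)\ge0$ for all $\theta$, then
\[
\sum_{i=1}^n\sum_{j=1}^ia_{i-j}w_jw_i\ge0\qquad\text{for all real }w_1,\dots,w_n.
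\]
\end{lemma}
\begin{proof}
The sum equals $\frac1{2\pi}\int_0^{2\pi}\Re a(\theta)\,\big|\sum_jw_je^{\imath j\theta}\big|^2\,d\theta$.
\end{proof}

Assume (S) and fix $\tau>0$. For $h>0$ we have $T(h)=W^*W$ with the contraction $W=\phi(\frac h2A_m)\cdots\phi(\frac h2A_1)$. Hence $0\le T(h)\le I$, and we may define
\begin{equation}\label{eq:ZYG}
\begin{aligned}
Z(h)&:=(I-T(h))(I+T(h))^{-1},&\quad Y_n&:=nZ(\tau/n),\\
D_n&:=I-T(\tau/n)^n,&G_n&:=I-(I+2Y_n)^{-1}.
\end{aligned}
\end{equation}
The operator $D_n$ measures the dissipation of $n$ sweeps. We compare different levels by generating a Toeplitz form from the dependence of the sweep on a \emph{complex} step size. Complex steps occur only in this proof.

\begin{lemma}\label{lem:monotone}
If $n\le n'$, then $Y_n\le Y_{n'}\le(n'/n)^2\,Y_n$.
\end{lemma}
\begin{proof}
Both choices of $\phi$ are holomorphic and bounded by one in the right half-plane. By the spectral theorem, $T(z)$ is holomorphic in $\Re z>0$, and $\|T(z)\|\le1$ there. Fix $u\in H$ and $0<\rho<1$, and set
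\[
f(z):=\ip{(I-\rho T(z))(I+\rho T(z))^{-1}u,u}.
\]
Writing $u=(I+\rho T(z))v$ gives $\Re f(z)=\|v\|^2-\rho^2\|T(z)v\|^2\ge0$. Moreover $f$ is real on the positive axis.

Fix $h>0$ and expand
\[
f\Big(h\,\frac{1-\zeta}{1+\zeta}\Big)=\sum_{j\ge0}a_j\zeta^j\qquad(|\zeta|<1).
\]
The coefficients are real, with $a_0=f(h)$ and $a_1=-2hf'(h)$. For $0<r<1$ the sequence $\{a_jr^j\}$ satisfies the hypothesis of Lemma \ref{lem:toeplitz}. Taking $n=2$ and $(w_1,w_2)=(1,\pm1)$ there yields $2a_0\pm ra_1\ge0$. Letting $r\to1$, we obtain
\[
h\,|f'(h)|\le f(h),
\]
which is the classical Schwarz--Pick bound for positive real functions. Thus $f(h)/h$ is nonincreasing and $hf(h)$ is nondecreasing.

Since $T(h)\ge0$, we have $f(h)\to\ip{Z(h)u,u}$ as $\rho\to1$. So $Z(h)/h$ is nonincreasing and $hZ(h)$ is nondecreasing as quadratic forms. Compare $h=\tau/n$ with $h=\tau/n'$.
\end{proof}

\begin{lemma}\label{lem:compare}
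For all $n\le n'$,
\[
0\le G_n\le G_{n'}\qquad\text{and}\qquad G_n\le D_n\le\tfrac32\,G_n.
\]
\end{lemma}
\begin{proof}
Inversion reverses the order of positive definite operators, so the first claim follows from Lemma \ref{lem:monotone}.

The operators $D_n$ and $G_n$ are functions of the single operator $Y_n$, whose spectrum lies in $[0,n]$:
\[
D_n=\psi_n(Y_n),\quad\psi_n(y):=1-\Big(\frac{n-y}{n+y}\Big)^n,\qquad G_n=g(Y_n),\quad g(y):=\frac{2y}{1+2y}.
\]
It suffices to prove $g\le\psi_n\le\frac32g$ on $[0,n]$. The inequality $(1-x)/(1+x)\le e^{-2x}$ on $[0,1]$ gives $\psi_n(y)\ge1-e^{-2y}\ge g(y)$. For $y<1$, convexity gives $n\operatorname{artanh}(y/n)\le\operatorname{artanh}y$, and therefore
\[
\psi_n(y)=1-e^{-2n\operatorname{artanh}(y/n)}\le1-\frac{1-y}{1+y}=\frac{1+2y}{1+y}\,g(y)\le\tfrac32\,g(y).
\]
For $y\ge1$ we have $\psi_n(y)\le1\le\frac32g(y)$.
\end{proof}

In the setting (M) the spectral theorem does not apply to the sweep. We replace Lemma \ref{lem:compare} by an energy estimate over all sweeps of a product at once. Write $\|w\|_B^2:=\ip{Bw,w}$ for $B\ge0$. We say that the sweeps have property (P) with constant $\MM\ge2$ if the following holds.
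\begin{itemize}
\item[(P)] There are self-adjoint operators $0\le B_h\le I$ such that $B_h/h$ is nonincreasing in $h$. Whenever two inputs of a sweep of length $h$ differ by $e$ and the outputs differ by $e^+$, the number $\DD:=\|e\|^2-\|e^+\|^2$ satisfies
\[
\|e\|_{B_h}^2\le\tfrac12\MM\DD,\qquad|\ip{e^+-e,w}|^2\le\tfrac12\MM\DD\,\|w\|_{B_h}^2\quad\text{for all }w.
\]
\end{itemize}
The next lemma is a discrete form of the trace inequality of Lions for parabolic equations.

\begin{lemma}\label{lem:trace}
Let $0<\mu\le1$ and $\gamma:=n\mu/(1+n\mu)$. For scalars $x_0,\dots,x_n$ put
\[
Q:=\sum_{l=0}^{n-1}\big(\mu|x_l|^2+\mu^{-1}|x_{l+1}-x_l|^2\big).
\]
Then $\gamma|x_l|^2\le2Q$ for $0\le l\le n$, and $|x_n-x_0|^2\le10\gamma Q$.
\end{lemma}
\begin{proof}
Young's inequality and $\mu\le1$ give
\[
\big||x_{l+1}|^2-|x_l|^2\big|\le\mu|x_l|^2+2\mu^{-1}|x_{l+1}-x_l|^2.
\]
Hence $|x_l|^2\le|x_i|^2+2Q$ for all $i,l$. Averaging over $0\le i<n$ gives $|x_l|^2\le(2+1/(n\mu))Q\le2Q/\gamma$.

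If $n\mu\le9$, the Cauchy--Schwarz inequality gives $|x_n-x_0|^2\le n\mu Q\le10\gamma Q$. If $n\mu>9$, then $\gamma>0.9$ and $|x_n-x_0|^2\le8Q/\gamma\le10\gamma Q$.
\end{proof}

\begin{lemma}\label{lem:global}
Assume (P), fix $\tau>0$, and put $\Gamma_n:=I-(I+nB_{\tau/n})^{-1}$. Then $0\le\Gamma_n\le\Gamma_{n'}\le I$ for $n\le n'$. Let $x^l$ be the difference of two solutions after $l$ sweeps of length $\tau/n$, and let $\DD:=\|x^0\|^2-\|x^n\|^2$. Then for all $w$,
\begin{align}
\max\big\{\|x^0\|_{\Gamma_n}^2,\|x^n\|_{\Gamma_n}^2\big\}&\le2\MM\DD,\label{eq:g1}\\
|\ip{x^n-x^0,w}|^2&\le10\MM\DD\,\|w\|_{\Gamma_n}^2,\label{eq:g2}\\
|\ip{x^n-x^0,w}|&\le20\MM\,\|x^0\|_{\Gamma_n}\|w\|_{\Gamma_n}.\label{eq:g3}
\end{align}
\end{lemma}
\begin{proof}
The operator $nB_{\tau/n}$ is nondecreasing in $n$, hence so is $\Gamma_n$.

Expand the $x^l$ in an orthonormal eigenbasis of $B:=B_{\tau/n}$. By the second inequality in (P), the components in $\ker B$ do not depend on $l$, and $\Gamma_n$ vanishes on them. For an eigenvector with eigenvalue $\mu>0$, let $Q$ be the quantity of Lemma \ref{lem:trace} formed from the corresponding components. The eigenvalue of $\Gamma_n$ on this vector is $\gamma$.

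Apply (P) to each sweep, with $w=B^{-1}(x^{l+1}-x^l)$ in the range of $B$, and sum over $l$. The dissipations telescope, so the sum of all the $Q$ is at most $\MM\DD$. Lemma \ref{lem:trace} now gives \eqref{eq:g1} and, with the Cauchy--Schwarz inequality, \eqref{eq:g2}.

Finally,
\[
\DD\le2|\ip{x^n-x^0,x^0}|\le2\sqrt{10\MM\DD}\,\|x^0\|_{\Gamma_n},
\]
so $\DD\le40\MM\|x^0\|_{\Gamma_n}^2$. Inserting this in \eqref{eq:g2} proves \eqref{eq:g3}.
\end{proof}

To verify (P) we use Yosida approximations of the $K_i$, as in Kato's treatment of the Trotter formula \cite{Kato}.

\begin{lemma}\label{lem:P}
Under (M), the LOD sweep has property (P) with $\MM=2mL^2$, and the Strang sweep has it with $\MM=80mL^2$.
\end{lemma}
\begin{proof}
Put $J_i(h):=hK_i(I+hK_i)^{-1}$. Then $0\le J_i(h)\le I$, the quotient $J_i(h)/h$ is nonincreasing, and
\begin{equation}\label{eq:yosida}
\|w\|_{J_i(h)}^2=\min_v\big\{\|w-v\|^2+h|v|_i^2\big\}.
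\end{equation}

For the LOD sweep take $B_h:=\frac1m\sum_iJ_i(h)$. Let $e_0=e,\dots,e_m=e^+$ be the differences at the stages, and let $\delta_i:=e_{i-1}-e_i$. The first condition in (M) gives $\Re\ip{\delta_i,e_i}\ge h|e_i|_i^2$, so
\[
\DD\ge\sum_i\big(\|\delta_i\|^2+2h|e_i|_i^2\big).
\]
Choosing $v=e_i$ in \eqref{eq:yosida}, we get
\[
m\|e\|_{B_h}^2\le\sum_i\big(\|e_0-e_i\|^2+h|e_i|_i^2\big)\le m^2\DD.
\]
The second condition in (M) gives $|\ip{\delta_i,w}|\le\|\delta_i\|\,\|w-v\|+Lh|e_i|_i|v|_i$ for every $v$. By \eqref{eq:yosida},
\[
|\ip{\delta_i,w}|\le L\big(\|\delta_i\|^2+h|e_i|_i^2\big)^{1/2}\|w\|_{J_i(h)}.
\]
Summing over $i$ yields $|\ip{e^+-e,w}|^2\le mL^2\DD\|w\|_{B_h}^2$. This proves the first claim.

For the Strang sweep, consider first the flow of a single $A_i$ over a time $h/2$. Approximate it by $n$ implicit Euler steps, and apply \eqref{eq:g1}--\eqref{eq:g2} with $m=1$ and $\MM=2L^2$. As $n\to\infty$, the Euler solutions converge to the flow and $\Gamma_n\to J_i(h/2)$.

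Now number the $2m$ substeps by $\nu$. Denote their stage differences by $e_\nu$, their dissipations by $\DD_\nu$, and the corresponding operators $J_i(h/2)$ by $J_\nu$. We have shown that
\[
\|e_{\nu-1}\|_{J_\nu}^2\le4L^2\DD_\nu,\qquad|\ip{e_\nu-e_{\nu-1},w}|^2\le20L^2\DD_\nu\|w\|_{J_\nu}^2.
\]
In particular $\|e_\nu-e_{\nu-1}\|^2\le20L^2\DD_\nu$. The triangle inequality gives
\[
\|e_0\|_{J_\nu}^2\le20L^2\Big(\sum_{l\le\nu}\DD_l^{1/2}\Big)^2\le40mL^2\DD.
\]
With $B_h:=\frac1{2m}\sum_\nu J_\nu$ this implies the first inequality of (P). Summing the increments and using the Cauchy--Schwarz inequality gives the second, $|\ip{e^+-e,w}|^2\le40mL^2\DD\|w\|_{B_h}^2$.
\end{proof}

\section{Stability of general multi-product methods}\label{sec:stability}

\begin{theorem}\label{thm:S}
Assume (S), and let $\Phi_h$ be either of the sweeps \eqref{eq:sweep}. If $\II\ge2/3$, then for every $m$ and every $\tau>0$ the operator $R_\tau$ is self-adjoint and
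\[
-I\le-\eta I\le R_\tau\le I.
\]
In particular, $\|R_\tau^N\|\le1$ for all $N$.
\end{theorem}
\begin{proof}
The hypothesis means that $\alpha_1\ge2\eta$, and \eqref{eq:eta} gives $\eta\le1$. Each product $T(\tau/n_j)^{n_j}$ lies between $0$ and $I$, and $\alpha_1>0$. Hence $R_\tau\ge-\eta I$.

For the upper bound, Lemma \ref{lem:compare} gives $D_{n_1}\ge G_{n_1}$ and $0\le D_{n_j}\le\frac32G_{n_1}$ for all $j$. Since $\sum_j\alpha_j=1$,
\[
I-R_\tau=\sum_j\alpha_jD_{n_j}\ge\big(\alpha_1-\tfrac32\eta\big)G_{n_1}\ge\tfrac14\alpha_1G_{n_1}\ge0.\qedhere
\]
\end{proof}

The proof uses only that $\phi$ is real on the positive axis, and holomorphic and bounded by one in the right half-plane. Stability therefore persists if the substeps are computed by any A-stable Runge--Kutta method. A nonstiff reaction term can also be added.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:S}, let $\Psi_t$ be the flow of $u'=F(u)$, where $F:H\to H$ has Lipschitz constant $\ell$. Then the method \eqref{eq:method} with $\Phi_h=\Psi_{h/2}\circ T(h)\circ\Psi_{h/2}$ satisfies $\operatorname{Lip}(R_\tau)\le e^{3\ell\tau}$.
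\end{corollary}
\begin{proof}
Gr\"onwall's inequality gives $\operatorname{Lip}(\Psi_t-I)\le e^{\ell t}-1$. Suppose that $P,P'$ are linear contractions, $\operatorname{Lip}(X-P)\le\epsilon$ and $\operatorname{Lip}(X'-P')\le\epsilon'$. Then $\operatorname{Lip}(X\circ X'-PP')\le(1+\epsilon)(1+\epsilon')-1$. By induction,
\[
\operatorname{Lip}\big(\Phi_{\tau/n}^n-T(\tau/n)^n\big)\le e^{\ell\tau}-1.
\]
Since $\sum_j|\alpha_j|\le3$ by \eqref{eq:eta}, Theorem \ref{thm:S} gives $\operatorname{Lip}(R_\tau)\le1+3(e^{\ell\tau}-1)\le e^{3\ell\tau}$.
\end{proof}

\begin{theorem}\label{thm:M}
Assume (M). Let $\Phi_h$ be the LOD or the Strang sweep, and let $\MM$ be the constant of Lemma \ref{lem:P}. If
\[
\II\ge1-\frac1{400\MM^2},
\]
then $\|R_\tau u-R_\tau v\|\le\|u-v\|$ for all $u,v\in H$ and all $\tau>0$.
\end{theorem}
\begin{proof}
By \eqref{eq:eta}, $\eta\le1/(200\MM^2)$. Put $e:=u-v$, and let $y_j$ be the difference of the two solutions after the $n_j$ sweeps of level $j$. Then
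\[
R_\tau u-R_\tau v=y_1+r,\qquad r:=\sum_{j\ge2}\alpha_j\big((y_j-e)-(y_1-e)\big).
\]
Set $\Gamma:=\Gamma_{n_1}$ and $\DD:=\|e\|^2-\|y_1\|^2\ge0$. We apply \eqref{eq:g3} on every level and use $\Gamma_{n_j}\le\Gamma\le I$. This gives
\[
|\ip{r,w}|\le40\MM\eta\,\|e\|_\Gamma\|w\|_\Gamma,\qquad\|r\|\le40\MM\eta\,\|e\|_\Gamma.
\]
On the finest level, \eqref{eq:g1} bounds both $\|e\|_\Gamma^2$ and $\|y_1\|_\Gamma^2$ by $2\MM\DD$. Consequently
\begin{align*}
\|y_1+r\|^2&\le\|e\|^2-\DD+2|\ip{r,y_1}|+\|r\|^2\\
&\le\|e\|^2-\big(1-160\MM^2\eta-3200\MM^3\eta^2\big)\DD.
\end{align*}
The bracket is at least $1-0.8-0.04>0$.
\end{proof}

For linear problems, stability gives convergence under the compatibility conditions customary for high-order splitting, cf.\ \cite{HansenOstermann}. Let $X_r$ be the set of vectors on which all products of at most $r$ of the $A_i$ are defined, and put
\[
[v]_r:=\sum_{i_1,\dots,i_r}\|A_{i_1}\cdots A_{i_r}v\|,\qquad A:=A_1+\cdots+A_m.
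\]

\begin{theorem}\label{thm:conv}
Let the $A_i$ be linear and independent of $t$, and assume the hypotheses of Theorem \ref{thm:S} or \ref{thm:M}. Take the weights \eqref{eq:weights} and $p=sk$. Suppose that $u\in C^{p+1}([0,t_*];H)$, that $u(t)\in X_{p+1}$, and that $u^{(l)}=(-A)^lu$ for $l\le p+1$. Then for all $\tau>0$ and $N\tau\le t_*$,
\[
\|u(N\tau)-R_\tau^Nu(0)\|\le C\,t_*\,\tau^p\sup_{0\le t\le t_*}[u(t)]_{p+1},
\]
where $C$ depends only on $m$, the type of sweep and $n_1,\dots,n_k$.
\end{theorem}
\begin{proof}
Regard first the $A_i$ as noncommuting indeterminates. As a formal series,
\[
\log\Phi_h=-hA+\sum_{l\ge1}h^{sl+1}E_l.
\]
For the symmetric sweeps the even powers are absent because $T(h)T(-h)=I$. Hence
\[
\Phi_{\tau/n}^n=\exp\Big(-\tau A+\sum_{l\ge1}n^{-sl}\tau^{sl+1}E_l\Big)=e^{-\tau A}+\sum_{l\ge1}n^{-sl}C_l(\tau),
\]
where $C_l$ is independent of $n$ and has no term of degree below $sl+1$ in $\tau$. By \eqref{eq:weights}, the series of $R_\tau$ and $e^{-\tau A}$ agree through degree $p$.

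Next, each factor of a product is a contraction $\phi(c\tau A_i)$ with $c>0$, where $\phi(x)=1/(1+x)$ for the LOD sweep. For every $r$ write $\phi(x)=\sum_{l<r}c_lx^l+x^r\rho_r(x)$. The norm of $\rho_r(c\tau A_i)$ is bounded independently of $\tau$ and $A_i$. Under (S) this follows from the spectral theorem. Under (M) it follows because $\rho_r(x)$ equals $(-1)^r/(1+x)$ or $(-1)^r\int_0^1\frac{(1-y)^{r-1}}{(r-1)!}e^{-yx}\,dy$.

We claim that for $v\in X_r$, a product of such factors applied to $v$ differs from its Taylor polynomial of degree $r-1$ by at most $C\tau^r[v]_r$. This follows by induction on the number of factors. Expand the factor that acts first. Its remainder is acted on only by contractions, and the induction hypothesis, with $r-l$ in place of $r$, applies to each term $\tau^lA_i^lv$.

Take $r=p+1$ and compare with the Taylor expansion of $u$. This gives
\[
\|u(t+\tau)-R_\tau u(t)\|\le C\tau^{p+1}\sup[u]_{p+1}.
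\]
Since $\|R_\tau\|\le1$, the local errors simply add.
\end{proof}

\section{Two classes of extrapolation methods}\label{sec:classes}

The weights \eqref{eq:weights} alternate in sign. In terms of their semi-generating function $\alpha(\theta):=\sum_j\alpha_je^{\imath(j-1)\theta}$, the intensity is therefore $\II=\alpha_1/\alpha(\pi)$.

\subsection{$q$-parameterized Romberg methods}

Let $n_j=q^{k-j}$ with an integer $q\ge2$. By \eqref{eq:weights}, the polynomial $\sum_j\alpha_j\zeta^{j-1}$ vanishes at $\zeta=q^{sl}$ for $1\le l<k$ and equals one at $\zeta=1$. Thus
\begin{equation}\label{eq:romberg}
\alpha(\theta)=\prod_{l=1}^{k-1}\frac{1-q^{-sl}e^{\imath\theta}}{1-q^{-sl}},\qquad\II=\prod_{l=1}^{k-1}\frac1{1+q^{-sl}}>\exp\Big(-\frac1{q^s-1}\Big).
\end{equation}
The lower bound does not depend on the order. For the classical choice $q=s=2$ it is $e^{-1/3}>2/3$; see Table \ref{tab}.

\begin{table}[htb]
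\centering
\caption{Romberg extrapolation of a symmetric sweep with $q=2$}\label{tab}
\begin{tabular}{cccc}
\toprule
order & $(n_j)$ & $(\alpha_j)$ & $\II$\\
\midrule
4 & $(2,1)$ & $(4,-1)/3$ & $4/5$\\
6 & $(4,2,1)$ & $(64,-20,1)/45$ & $64/85$\\
8 & $(8,4,2,1)$ & $(4096,-1344,84,-1)/2835$ & $4096/5525$\\
$2k$ & $(2^{k-1},\dots,1)$ & see \eqref{eq:romberg} & $>0.716$\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}
Let $k\ge1$ be arbitrary.
\begin{itemize}
\item[(i)] Under (S), the Romberg extrapolation with $q=2$ of either sweep \eqref{eq:sweep} has order $2k$. It is a contraction for all $\tau>0$ and all $m$.
\item[(ii)] Under (M), the Romberg extrapolation of the LOD or Strang sweep has order $sk$. It is a contraction for all $\tau>0$ provided $q^s\ge1+400\MM^2$.
\end{itemize}
\end{corollary}
\begin{proof}
Combine \eqref{eq:romberg} and $e^{-x}\ge1-x$ with Theorems \ref{thm:S} and \ref{thm:M}.
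\end{proof}

\subsection{Methods of polynomial cost}

The Romberg method needs $2^k-1$ sweeps per step. As in the well-conditioned formulas of Low, Kliuchnikov and Wiebe \cite{LKW} for unitary dynamics, a different spacing of the levels avoids this growth. Let $s=2$ and
\[
n_k:=1,\qquad n_j:=\big\lceil(j+1)^2n_{j+1}/j^2\big\rceil\quad(1\le j<k).
\]
Then $(j+1)^2n_{j+1}\le j^2n_j\le(j+1)^2n_{j+1}+j^2$. The second inequality gives $j^2n_j\le k^3$, so $\sum_jn_j<2k^3$. The first gives $n_l/n_j\ge j^2/l^2$ for $l<j$ and $n_l/n_j\le j^2/l^2$ for $l>j$. From \eqref{eq:weights} and the identity $\prod_{l\ge1}(1-x^4/l^4)=\sin(\pi x)\sinh(\pi x)/(\pi x)^2$, we obtain
\[
|\alpha_j|\le\prod_{l\ge1,\ l\ne j}\big|1-j^4/l^4\big|^{-1}=\frac{4\pi j}{\sinh\pi j}.
\]
Hence $\eta<0.11$. Since $\alpha_1\ge1$, it follows that $\II>0.9$. By Theorem \ref{thm:S}, this method of order $2k$ is unconditionally contractive under (S).

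\section{Examples and limitations}\label{sec:examples}

\begin{example}\upshape
Discretize $u_t=\sum_{i=1}^d\partial_i(a_i(x)\partial_iu)$, with $a_i\ge0$, by conservative central differences on an arbitrary set of grid points, with zero Dirichlet values. The directional matrices satisfy (S). In general they do not commute if the coefficients vary or the domain is not a box. The Romberg extrapolations of the Crank--Nicolson sweep use only real tridiagonal solves, and they are contractive for every mesh, step size and dimension.

For the continuous problem on a torus with smooth positive coefficients, $[v]_{p+1}\le C\|v\|_{H^{2p+2}}$. Theorem \ref{thm:conv} then gives the error $O(\tau^p)$ for $u^0\in H^{2p+2}$.
\end{example}

\begin{example}\upshape
The common sixth-order formula with $(n_j)=(3,2,1)$ has weights $(\frac{81}{40},-\frac{16}{15},\frac1{24})$ and $\II=243/376<2/3$. It is nevertheless contractive under (S). Lemma \ref{lem:compare} gives $I-R_\tau\ge(\frac{81}{40}-\frac85)G_3\ge0$. Lemma \ref{lem:monotone} gives $Y_2\ge\frac49Y_3$, so $D_2\ge G_2\ge\frac49G_3\ge\frac8{27}D_3$. Therefore
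\[
I-R_\tau\le\big(\tfrac{81}{40}-\tfrac{128}{405}+\tfrac1{24}\big)I\le2I.
\]
\end{example}

\begin{example}\upshape
The order conditions alone do not imply stability. Let $R'$ and $R''$ be the fourth-order Strang extrapolations on the levels $(2,1)$ and $(4,2)$. The formula $12R'-11R''$ has order four and is exact for commuting operators. Let $P_1,P_2$ be the orthogonal projections onto two lines in $\mathbb R^2$ at the angle $\pi/4$, and let $A_i=\lambda(I-P_i)$. As $\lambda\to\infty$ we have $T(h)\to\frac12P_1$, so $R'\to\frac16P_1$ and $R''\to0$. Thus $12R'-11R''\to2P_1$, and the formula is unstable.
\end{example}

\begin{example}\upshape
Parabolicity cannot be dropped. For skew-adjoint $A_i$ the sweeps are unitary, and
\[
\|R'v\|^2=\|v\|^2+\tfrac49\big\|\big(T(\tau/2)^2-T(\tau)\big)v\big\|^2.
\]
\end{example}

The intensity conditions are sufficient but not necessary. We have not decided whether the sequences $(k,k-1,\dots,1)$ with $k\ge4$ are stable. The constants in Theorem \ref{thm:M} are not optimized, and that theorem should be read as an existence result. Finally, stability needs no compatibility between the operators, but the rate in Theorem \ref{thm:conv} does. Order reduction at Dirichlet boundaries can occur here as it does for other splitting methods.

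\end{document}
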